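\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\nto}{\nrightarrow}
\newcommand{\bp}{\mathbf p}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{On planar percolation and the bunkbed conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a four-point inequality for percolation on planar graphs. If the vertices $a,b,c,d$ lie in this order around a face, then $P(a\lra c)P(b\lra d)\le P(a\lra b)P(c\lra d)$. This holds for all edge probabilities, for every random cluster model with $q\ge1$, and in a directed form.

The inequality gives the bunkbed conjecture whenever the two endpoints and the transversal vertices lie on one face with the endpoints next to each other, and we show that the last condition is needed. It also solves, along the boundary of the half-plane and for every $p$, the monotonicity problem from which the conjecture arose: there the two-point function is strictly decreasing and log-convex. Across a strip, and for the contact process on $\Z$, the two-point function is log-concave.
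\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

It is a well-known open problem whether, in edge percolation on $\Z^2$, the probability that the origin is connected to $(n,0)$ decreases with $n$. Questions of this kind led Kasteleyn to the bunkbed conjecture, see \cite{GPZ} and Remark 5 in \cite{vdBK}. We prove an inequality for planar graphs which answers the question along the boundary of the half-plane, and which gives the bunkbed conjecture for a natural class of planar graphs.

Graphs are finite unless we say otherwise, and may have multiple edges. Let $G=(V,E)$ be a graph, let $\bp=(p_e)_{e\in E}\in[0,1]^E$ and let $q\ge1$.

\medskip
\noindent\textbf{Model $E^{\bp,q}$} (Random cluster model): The set $\omega\subseteq E$ of open edges has probability proportional to
\[ q^{k(\omega)}\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e),\]
where $k(\omega)$ is the number of components of $(V,\omega)$.
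\medskip

The case $q=1$ is edge percolation. We write $x\lra y$ if an open path joins $x$ and $y$, and refer to \cite{GG} for the standard properties of the model.

Given a set $T\subseteq V$ of \emph{transversal} vertices, the \emph{bunkbed graph} $\tilde G_T$ has two copies $x_0,x_1$ of each vertex, two \emph{horizontal} copies $e_0,e_1$ of each edge, and a \emph{vertical} edge $t_0t_1$ for each $t\in T$. On $\tilde G_T$ we always take $p_{e_0}=p_{e_1}$. The vertical edges may have any probabilities.

\begin{conjecture}[Bunkbed conjecture]\label{C:BBC}
For edge percolation on $\tilde G_T$ and all $u,v\in V$,
\[P(u_0\lra v_0)\ge P(u_0\lra v_1).\]
\end{conjecture}

Gladkov, Pak and Zimin \cite{GPZ}, building on a hypergraph example of Hollom \cite{Ho}, showed that this is false, even for planar $G$. The question has therefore become where the inequality is true, and what can take its place in problems about lattices. It is known for $|T|\le2$ (see \cite{Li} and the references in \cite{GPZ}) and for cactus graphs \cite{De}. Versions of it are known for complete and complete bipartite graphs \cite{vHL,Ri} and for $p$ close to $1$ \cite{HKN}. Linusson \cite{Li} treated outerplanar graphs and proposed an approach to planar graphs, but his outerplanar proof has an error \cite{Li2}. The random cluster version holds for $q=2$ by H\"aggstr\"om \cite{Ha} and fails for $0.56<q<1.43$ by Ayyer, Linusson and Ravichandran \cite{ALR}.

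We say that distinct vertices $z_1,\dots,z_N$ are in \emph{circular order} if $G$ can be drawn without crossings in a closed disk, with these vertices on the bounding circle in this cyclic order and everything else in the interior. Our main result is the following.

\begin{theorem}\label{T:four}
Let $a,b,c,d$ be in circular order. In model $E^{\bp,q}$, for any $\bp$ and any $q\ge1$,
\[P(a\lra b)\,P(c\lra d)\ \ge\ \big(P(a\lra c)+\delta\big)\big(P(b\lra d)+\delta\big),\]
where $\delta=P(a\lra b,\ c\lra d,\ a\nlra c)$.
\end{theorem}

Without $\delta$, this says that the two-point function on a face is totally positive of order two. Inequalities of this type are known for resistor networks and random walks \cite{CIM,Fo}, and for the Ising model $q=2$ by Lis \cite{Lis}. I know of no earlier one for percolation. Note that it does not follow from Harris' inequality: two crossing paths do connect all four vertices, but that event is also more likely than the product on the left.

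The theorem has the following two consequences.

\begin{theorem}\label{T:bunkbed}
Let $T\setminus\{u,v\}=\{t_1,\dots,t_k\}$ and assume that $u,v,t_1,\dots,t_k$ are in circular order. In model $E^{\bp,q}$ on $\tilde G_T$, for any $q\ge1$,
\[P(u_0\lra v_0)\ \ge\ P(u_0\lra v_1)+P(u_0\lra v_0,\ u_1\lra v_1,\ u_0\nlra u_1).\]
\end{theorem}

\begin{theorem}\label{T:half}
For edge percolation on the half-plane $\Z\times\{0,1,2,\dots\}$ with any $0<p<1$, the probability that $(0,0)$ is connected to $(n,0)$ is a strictly decreasing and log-convex function of $n\ge0$.
\end{theorem}

In Theorem \ref{T:bunkbed} there is no restriction on the interior of the graph or on the number of transversal vertices. Theorem \ref{T:half} includes the critical point. Earlier monotonicity results for undirected percolation cover small $p$ on $\Z^d$ \cite{dLPS}, and large distances on $G\times\Z$ with $G$ finite \cite{KR}; see \cite{CL} for a recent discussion. For the Ising model there are the inequalities of Messager and Miracle-Sol\'e \cite{MMS}. For oriented percolation and the contact process in one space dimension there are the theorems of Andjel and Sued \cite{AS} and Gray \cite{Gr}. We do not solve the problem for the full plane $\Z^2$.

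The proofs rest on a conditional correlation inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK}, which grew out of a paper \cite{vdBK} inspired by Kasteleyn's conjecture. The new idea is to apply it in the dual graph, conditioned on two opposite boundary arcs not being joined.

Section \ref{S:Tools} contains this inequality in the form we need. In Section \ref{S:Planar} we prove that crossing probabilities are log-supermodular in their four corners, and deduce Theorems \ref{T:four} and \ref{T:bunkbed}. In Section \ref{S:Both} we show that the order of the vertices in Theorem \ref{T:bunkbed} matters. Strips, the half-plane and the contact process are treated in Section \ref{S:Lattice}. Finally, Section \ref{S:Distance} describes the distance $-\log P(x\lra y)$ on a face.

\section{Generalizations and tools}\label{S:Tools}

We need two more models. The first lets us handle directed graphs at no extra cost.

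\medskip
\noindent\textbf{Model $D^{\bp}$} (Directed percolation): Each edge gives two opposite arcs. Each arc $a$ is open with its own probability $p_a\in[0,1]$, independently of the other arcs.
\medskip

The second will arise as the dual of $E^{\bp,q}$. It lives on a graph $H$ with a distinguished non-empty set $\partial$ of vertices.

\medskip
\noindent\textbf{Model $W^{\bp,q}$} (Wired model): As $E^{\bp,q}$, but with $k(\omega)$ replaced by the number $k^\circ(\omega)$ of components that do not meet $\partial$.
\medskip

For sets of vertices, $S\to X$ means that there is an open path from a vertex of $S$ to a vertex of $X$. Paths of length zero are allowed, and in model $D^{\bp}$ the path must follow the arcs. In model $W^{\bp,q}$ the vertices of $\partial$ are identified in the weight only. A path may not jump from one of them to another.

In this section $H$ is any graph, and $\mu$ is the law of $D^{\bp}$ or of $W^{\bp,q}$ on $H$, with $q\ge1$ and all probabilities in $(0,1)$. The following lemma and its Markov chain proof are from \cite{BHK}. We include the proof because our boundary weights are slightly different.

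\begin{lemma}[van den Berg, H\"aggstr\"om and Kahn]\label{L:BHK}
Let $S,X$ be disjoint non-empty sets of vertices and put $K=\{z:S\to z\}$, $L=\{z:z\to X\}$. Conditionally on $S\nto X$, for all increasing functions $f,g$ of sets of vertices,
\[\Cov(f(K),g(K))\ge0,\qquad \Cov(f(L),g(L))\ge0,\qquad \Cov(f(K),g(L))\le0.\]
\end{lemma}

\begin{proof}
For a set $B$ of vertices, let $\mu^B$ be $\mu$ conditioned on all edges (or arcs) meeting $B$ being closed. This is a product measure, or a random cluster measure on a subgraph of $H$ with $\partial$ contracted. It therefore satisfies the FKG inequality \cite[Theorem 3.8]{GG}. It follows that $\mu^B$ is stochastically decreasing in $B$.

Suppose that $L=B$, where $B\cap S=\emptyset$. This event depends only on the edges meeting $B$, and it prevents every open path starting in $S$ from entering $B$. The remaining edges have the same conditional law as under $\mu^B$. In model $D^{\bp}$ this is independence. In model $W^{\bp,q}$ it holds because $k^\circ$ is the sum of a term from $B$ and a term from its complement. The same argument applies given $K=B$, where $B\cap X=\emptyset$. Define
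\[(Af)(B)=\mu^B[f(K)],\qquad (A'g)(B)=\mu^B[g(L)].\]
Conditionally on $S\nto X$ we then have
\[\mathbb E[f(K)\mid L]=(Af)(L),\qquad \mathbb E[g(L)\mid K]=(A'g)(K).\]
Both $A$ and $A'$ turn increasing functions into decreasing ones and conversely. Hence $A'A$ preserves increasing functions.

By the FKG inequality for $\mu^L$, the conditional covariance of $f(K)$ and $g(K)$ given $L$ is non-negative. Thus
\begin{align*}
\Cov(f(K),g(K))&\ge \Cov\big((Af)(L),(Ag)(L)\big)\\
&=\Cov\big(f(K),(Ag)(L)\big)=\Cov\big(f(K),(A'Ag)(K)\big).
\end{align*}
We may repeat this, and so replace $g$ by $(A'A)^ng$ for any $n$. Now $A'A$ is a Markov operator, and from every state it moves to the state $S$ with probability at least $\mu(\text{all edges closed})>0$. Therefore $(A'A)^ng$ tends to a constant, which proves the first inequality. The second is proved in the same way. The third follows from the first, since $\Cov(f(K),g(L))=\Cov(f(K),(A'g)(K))$ and $A'g$ is decreasing.
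\end{proof}

We use the lemma through an inequality for four sets. For percolation with $S=S'$ a single vertex, it is a case of the inequality in \cite{vdBK}.

\begin{lemma}\label{L:sets}
Let $S\cap X=S'\cap X'=\emptyset$, and assume that $S_0=S\cap S'$ and $X_0=X\cap X'$ are non-empty. Then
\begin{equation}\label{E:sets}
\mu(S_0\nto X,\ S\nto X_0)\,\mu(S_0\nto X',\ S'\nto X_0)\le \mu(S_0\nto X\cup X')\,\mu(S\cup S'\nto X_0).
\end{equation}
In particular,
\begin{equation}\label{E:sets2}
\mu(S\nto X)\,\mu(S'\nto X')\le\mu(S\cap S'\nto X\cup X')\,\mu(S\cup S'\nto X\cap X').
\end{equation}
\end{lemma}

\begin{proof}
All four events in \eqref{E:sets} imply $S_0\nto X_0$, so we may replace $\mu$ by the measure $Q$ conditioned on this event. Let $K=\{z:S_0\to z\}$ and $L=\{z:z\to X_0\}$. The left side is then
\[Q(K\cap X=\emptyset,\ L\cap S=\emptyset)\;Q(K\cap X'=\emptyset,\ L\cap S'=\emptyset).\]
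By the third inequality of Lemma \ref{L:BHK}, this is at most
\[Q(K\cap X=\emptyset)\,Q(K\cap X'=\emptyset)\cdot Q(L\cap S=\emptyset)\,Q(L\cap S'=\emptyset).\]
By the first two inequalities, this in turn is at most
\[Q\big(K\cap(X\cup X')=\emptyset\big)\;Q\big(L\cap(S\cup S')=\emptyset\big),\]
which is the right side of \eqref{E:sets}. For \eqref{E:sets2}, note that $S\nto X$ implies both $S_0\nto X$ and $S\nto X_0$, and likewise for $S'$ and $X'$.
\end{proof}

\section{Planar graphs}\label{S:Planar}

Let $x_1,\dots,x_m,y_n,\dots,y_1$ be in circular order in $G$. We draw $x_1,\dots,x_m$ from left to right along the bottom of the disk, and $y_1,\dots,y_n$ from left to right along the top. A \emph{quad} is a vector $\alpha=(i,i',j,j')$ with $1\le i\le i'\le m$ and $1\le j\le j'\le n$. Its \emph{crossing event} is
\[C(\alpha)=\big\{\{x_i,\dots,x_{i'}\}\to\{y_j,\dots,y_{j'}\}\big\}.\]
The coordinatewise minimum $\alpha\wedge\beta$ and maximum $\alpha\vee\beta$ of two quads are again quads.

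\begin{theorem}\label{T:quad}
In model $E^{\bp,q}$ with $q\ge1$, and in model $D^{\bp}$, any two quads satisfy
\[P(C(\alpha))\,P(C(\beta))\le P(C(\alpha\wedge\beta))\,P(C(\alpha\vee\beta)).\]
In particular,
\begin{equation}\label{E:TP2}
P(x_1\to y_2)\,P(x_2\to y_1)\le P(x_1\to y_1)\,P(x_2\to y_2).
\end{equation}
\end{theorem}

We first set up the dual graph. Edges of probability $0$ change nothing. So we may assume that $G$ is connected, and that the $m+n$ pieces of the circle between the marked vertices are edges of $G$. By continuity we may then assume that all probabilities lie in $(0,1)$.

Draw a radial ray from each marked vertex to infinity. The rays cut the outer face into $m+n$ \emph{gaps}. We call these $\ell$ (between $x_1$ and $y_1$), $r$ (between $x_m$ and $y_n$), $s_k$ (between $x_k$ and $x_{k+1}$) and $t_k$ (between $y_k$ and $y_{k+1}$). Let $H$ be the graph whose vertices are the bounded faces and the gaps, with one edge $e^*$ across each edge $e$ of $G$. Let $\partial$ be the set of gaps.

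In model $E^{\bp,q}$, declare $e^*$ open if and only if $e$ is closed, and call the resulting configuration $\omega^*$. The components of $\omega^*$ without a gap correspond to the bounded faces of $(V,\omega)$. Hence Euler's formula gives $k(\omega)=|V|-|\omega|+k^\circ(\omega^*)$. It follows that $\omega^*$ has the law $W^{\bp^*,q}$ on $H$, where
\[\frac{p^*_e}{1-p^*_e}=\frac{q(1-p_e)}{p_e}.\]
In model $D^{\bp}$, let $a^*$ be the arc of $H$ that crosses the arc $a$ from its left to its right, and declare $a^*$ open if and only if $a$ is closed. This gives directed percolation on $H$. In both cases the law $\mu$ of the dual configuration is covered by Section \ref{S:Tools}.

For a quad $\alpha=(i,i',j,j')$, the gaps to its left and to its right are
\[S(\alpha)=\{\ell\}\cup\{s_k:k<i\}\cup\{t_k:k<j\},\qquad X(\alpha)=\{r\}\cup\{s_k:k\ge i'\}\cup\{t_k:k\ge j'\}.\]
The next lemma is the usual planar duality.

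\begin{lemma}\label{L:dual}
The event $C(\alpha)$ occurs if and only if $S(\alpha)\nto X(\alpha)$ in $H$.
\end{lemma}

\begin{proof}
An undirected edge can be regarded as two arcs in the same state, so it is enough to treat the directed case. Suppose that $C(\alpha)$ occurs, and prolong a simple open path realizing it by the rays at its two ends. The resulting curve has $S(\alpha)$ on its left and $X(\alpha)$ on its right. A path in $H$ from $S(\alpha)$ to $X(\alpha)$ must cross one of its arcs from left to right, and so uses a closed dual arc.

Suppose that $C(\alpha)$ does not occur. Let $U$ be the set of vertices reached from $\{x_i,\dots,x_{i'}\}$, and mark $a^*$ for every arc $a$ from $U$ to $V\setminus U$. The marked arcs are open. A walk around a bounded face leaves $U$ as often as it enters $U$, so each bounded face has as many marked arcs going out as coming in. A gap outside $S(\alpha)\cup X(\alpha)$ meets no marked arc. The net number of marked arcs leaving $S(\alpha)$ telescopes to $1_U(x_i)-1_U(y_j)=1$. On the other hand, no marked arc leaves the set of vertices of $H$ that are reached from $S(\alpha)$ along marked arcs. This set must therefore meet $X(\alpha)$.
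\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quad}]
We have
\begin{align*}
S(\alpha\wedge\beta)&=S(\alpha)\cap S(\beta), & X(\alpha\wedge\beta)&=X(\alpha)\cup X(\beta),\\
S(\alpha\vee\beta)&=S(\alpha)\cup S(\beta), & X(\alpha\vee\beta)&=X(\alpha)\cap X(\beta).
\end{align*}
The two intersections contain $\ell$ and $r$ respectively. By Lemma \ref{L:dual}, the theorem is inequality \eqref{E:sets2} for the dual configuration. For \eqref{E:TP2}, take $\alpha=(1,1,2,2)$ and $\beta=(2,2,1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:four}]
Take $m=n=2$ and $x_1=a$, $x_2=d$, $y_1=b$, $y_2=c$. We apply \eqref{E:sets} to
\[S=\{\ell,t_1\},\quad X=\{r,s_1\},\quad S'=\{\ell,s_1\},\quad X'=\{r,t_1\},\]
so that $S_0=\{\ell\}$ and $X_0=\{r\}$. By Lemma \ref{L:dual}, the right side of \eqref{E:sets} is $P(a\lra b)P(d\lra c)$.

By the same lemma, $S_0\nto X$ is the event $a\lra\{b,c\}$, and $S\nto X_0$ is the event $\{a,d\}\lra c$. Both occur exactly when either $a\lra c$, or $a\nlra c$ while $a\lra b$ and $d\lra c$. So the first factor on the left side is $P(a\lra c)+\delta$. In the same way, the second factor is $P(b\lra d)+\delta$.
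\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bunkbed}]
Draw $G$ in the rectangle $[1,2]\times[0,1]$, with $v,t_1,\dots,t_k,u$ from top to bottom along the left side, and with $v$ and $u$ in its corners. Draw the second layer as the mirror image in $[-2,-1]\times[0,1]$, and draw the vertical edges as straight segments between the two rectangles. This shows that $u_0,v_0,v_1,u_1$ are in circular order in $\tilde G_T$.

Exchanging the layers preserves the measure. Hence $P(u_1\lra v_1)=P(u_0\lra v_0)$ and $P(u_1\lra v_0)=P(u_0\lra v_1)$. Theorem \ref{T:four} now gives
\[P(u_0\lra v_0)^2\ge\big(P(u_0\lra v_1)+\delta\big)^2,\]
where $\delta$ is the last term in the statement.
\end{proof}

\begin{remark}
Using \eqref{E:TP2}, the same proof gives $P(u_0\to v_0)\ge P(u_0\to v_1)$ in model $D^{\bp}$, for any probabilities that are invariant under exchanging the layers. For general directed graphs this is false \cite{Ho}.
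\end{remark}

\section{Transversal vertices on both sides}\label{S:Both}

If $u$, $v$ and $T$ lie on one face, then $u$ and $v$ cut its boundary into two parts. Theorem \ref{T:bunkbed} asks that all of $T$ lie in one of them. We now show that this cannot be dropped. The construction uses the fan and the cancellation argument of \cite{GPZ}, with a rearrangement of Hollom's hypergraph.

\begin{theorem}\label{T:both}
There is a graph with vertices $u,t_1,t_2,v,t_3$ in circular order for which the following holds. If $T=\{t_1,t_2,t_3\}$, the vertical edges are open, and the horizontal edges are open independently with probability $1/2$, then $P(u_0\lra v_0)<P(u_0\lra v_1)$.
\end{theorem}

\begin{proof}
A \emph{fan} is a path on $n$ vertices with ends $x$ and $y$, together with a hub $h$ adjacent to every vertex of the path. Percolation with $p=1/2$ on the fan induces one of the partitions
\[xyh,\qquad x|y|h,\qquad xh|y,\qquad yh|x,\qquad xy|h.\]
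Call their probabilities $\gamma,\zeta,\alpha,\beta,\varphi$, and put $\kappa=\gamma\zeta-\alpha\beta$. By \cite[Lemma 4.1]{GPZ} we have $\kappa>(n/3-1)\varphi$. We take $n=1203$, so that $\kappa>400\varphi>0$.

Join six fans end to end, so that their paths form one path from $u$ to $v$, and let their hubs be
\[t_1,\ t_3,\ t_1,\ t_2,\ t_3,\ t_2\]
in this order. Drawing $t_1$ and $t_2$ above the path and $t_3$ below it gives the required circular order.

Identify the two copies of each transversal vertex. The two layers of the $i$th fan then induce a partition $\pi_i$ of the five points $x_0,x_1,y_0,y_1,h$. For any six such partitions, glued along their common points, put
\[w(\pi_1,\dots,\pi_6)=1[u_0\lra v_0]-1[u_0\lra v_1].\]
Let $\Delta(\nu_1,\dots,\nu_6)$ be the integral of $w$ against a product of six measures on partitions. We must show that $\Delta(\nu,\dots,\nu)<0$, where $\nu$ is the law of $\pi_i$.

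Let $\lambda$ exchange $x_0$ and $x_1$, and let $\rho$ exchange $y_0$ and $y_1$. Applying $\rho$ to $\pi_i$ and $\lambda\rho$ to every later $\pi_j$ only renames points, and it exchanges $v_0$ and $v_1$. So it changes the sign of $w$. Consequently, as long as all six measures are $\lambda\rho$-invariant, replacing $\nu_i$ by $\rho\nu_i$ changes the sign of $\Delta$. In particular, $\Delta$ vanishes if one of the measures is also $\rho$-invariant.

Let $M$ give mass $1$ to each of the two partitions in which one layer is in state $xyh$ and the other in state $x|y|h$. Then $\rho M$ gives mass $1$ to the two partitions in which one layer is in state $xh|y$ and the other in state $yh|x$. Let $N$ be the part of $\nu$ in which some layer is in state $xy|h$. Its mass is at most $2\varphi$. We can write
\[\nu=\kappa M+N+\alpha\beta(M+\rho M)+M_0,\]
where all terms are $\lambda\rho$-invariant. In each partition charged by $M_0$, one of the points $x_0,x_1,y_0,y_1$ and its twin are either in the same block or both singletons. Such a partition is fixed by $\lambda$ or by $\rho$, so $M_0$ is $\rho$-invariant. Hence we may replace each $\nu$ by $\kappa M+N$.

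Next we compute $\Delta(M,\dots,M)$. Here the $i$th fan connects its three terminals in one layer $\sigma_i$, and connects nothing in the other. Only $\sigma_1=0$ contributes. Let $\varepsilon_i=1$ if $\sigma_i=\sigma_{i+1}$, and $\varepsilon_i=0$ otherwise. The vertex $u_0$ is joined to $t_1$, and $v_{\sigma_6}$ is joined to $t_2$. Moreover, $t_1\lra t_2$ exactly when
\[\varepsilon_3=1\qquad\text{or}\qquad(\varepsilon_1,\varepsilon_2)\ne(0,0)\ne(\varepsilon_4,\varepsilon_5).\]
In that case $w=\prod_{i=1}^5(-1)^{1-\varepsilon_i}$, and otherwise $w=0$. The terms with $\varepsilon_3=1$ sum to $0$, and the others sum to $-(1-2)^2$. Thus $\Delta(M,\dots,M)=-1$.

Finally, $|w|\le1$ and $M$ has mass $2$, so
\[\Delta(\nu,\dots,\nu)\le-\kappa^6+(2\kappa+2\varphi)^6-(2\kappa)^6\le\kappa^6\big(64(1.0025^6-1)-1\big)<0.\qedhere\]
\end{proof}

Further transversal vertices can be attached to $t_1$ or $t_3$ as leaves without changing these probabilities. So among all cyclic arrangements of $u$, $v$ and $T$, the only ones that guarantee the inequality of Conjecture \ref{C:BBC} are those of Theorem \ref{T:bunkbed} and the known ones with $|T|\le2$. Note also that in this example the bunkbed graph is itself planar. Planarity and a mirror symmetry alone therefore do not suffice.

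\section{Strips and the half-plane}\label{S:Lattice}

For $1\le h<\infty$ consider the strip $\Z\times\{0,\dots,h\}$, and for $h=\infty$ the half-plane. Let $q\ge1$, and let the probabilities $p_e\in(0,1)$ be invariant under horizontal translations. Write $P$ for the free random cluster measure, that is, the limit of $E^{\bp,q}$ along an increasing sequence of boxes. It is invariant under horizontal translations and under $(x,y)\mapsto(-x,y)$. Put
\[g(n)=P\big((0,0)\lra(n,0)\big),\qquad f(n)=P\big((0,0)\lra(n,h)\big),\]
the latter for finite $h$ only. Theorem \ref{T:half} is a special case of the first part of the next theorem. For integer $q\ge2$ that part is a familiar consequence of reflection positivity, a tool that is not available for percolation.

\begin{theorem}\label{T:strip}
\begin{enumerate}
\item For all $n\ge1$ we have $g(n)<g(n-1)$ and $g(n)^2\le g(n-1)g(n+1)$.
\item For all $n\in\Z$ we have $f(n)^2>f(n-1)f(n+1)$, and $f(n)$ is strictly decreasing in $|n|$.
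\end{enumerate}
\end{theorem}

\begin{proof}
We first pass to the limit in Theorem \ref{T:four}. The measures in the boxes increase stochastically to $P$, and $\{x\lra y\}$ is an increasing union of increasing local events. So the two-point functions in the boxes converge to those of $P$.

Suppose also that there are disjoint paths from $a$ to $b$ and from $c$ to $d$. Then $\delta$ is at least the probability that these paths are open and all other edges meeting them are closed. Given all other edges, $e$ is open with probability between $p_e/(p_e+q(1-p_e))$ and $p_e$. Hence $\delta$ is bounded below uniformly in the box, and in this case
\begin{equation}\label{E:strict}
P(a\lra b)P(c\lra d)>P(a\lra c)P(b\lra d).
\end{equation}

(1) For $n\ge1$, let $a,b,c,d$ be the points $0,n,n+1,2n+1$ of the bottom row. Then \eqref{E:strict} reads $g(n)^2>g(n+1)^2$. Also $g(0)=1>g(1)$. For $n\ge2$, let $a,b,c,d$ be the points $1,n,n+1,0$ of the bottom row, and join $c$ to $d$ through the second row. Then \eqref{E:strict} reads $g(n-1)g(n+1)>g(n)^2$. For $n=1$, the inequality $g(2)\ge g(1)^2$ is the FKG inequality.

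(2) The function $f$ is even and positive, so let $n\ge0$. Take $a=(0,0)$, $b=(n,h)$, $c=(n+1,h)$ and $d=(1,0)$. Join $a$ to $b$ by going up and then right, and join $d$ to $c$ by going right and then up. Now \eqref{E:strict} reads $f(n)^2>f(n+1)f(n-1)$. The case $n=0$ gives $f(1)<f(0)$. Since the ratios $f(n+1)/f(n)$ decrease, they are less than $1$ for all $n\ge0$.
\end{proof}

\begin{remark}
Convexity of $\log g$ and $g(0)=1$ give $g(n+1)/g(n)\ge g(n)^{1/n}$. Thus, for all $\bp$, $q$ and $n\ge1$,
\[0<\frac{g(n)-g(n+1)}{g(n)}\le\frac1n\log\frac1{g(n)}.\]
\end{remark}

In a directed model the past and the future of a point can be cut away, so that every point of space-time becomes a boundary point. We can then drop the restriction to the boundary.

\begin{theorem}\label{T:contact}
\begin{enumerate}
\item In oriented percolation on $\Z^2$, with arcs $(x,y)\to(x+1,y)$ and $(x,y)\to(x,y+1)$ open with probabilities $p_1$ and $p_2$, the function $k\mapsto P\big((0,0)\to(k,n-k)\big)$ is log-concave for every $n\ge1$.
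\item For the nearest-neighbor contact process on $\Z$ started from the origin, with any infection rates to the left and to the right, the probability that $x$ is infected at time $t$ is log-concave in $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply \eqref{E:TP2} in a large finite piece of the region $0\le x+y\le n$, with $x_1=(0,0)$, $x_2=(1,-1)$, $y_1=(k,n-k)$ and $y_2=(k+1,n-k-1)$. Then use translation invariance.

(2) Restrict the graphical construction of the process to $[-R,R]\times[0,t]$, and cut the time interval into $N$ equal slots, numbered $0,\dots,N-1$. On the grid $\{-R,\dots,R\}\times\{0,\dots,N\}$, open the arc $(x,k)\to(x\pm1,k)$ if slot $k$ contains an infection arrow from $x$ to $x\pm1$. Open the arc $(x,k)\to(x,k+1)$ if slot $k$ contains no recovery mark at $x$. All other arcs are closed. This is an instance of model $D^{\bp}$.

If no slot contains two marks or arrows, then the open paths from row $0$ to row $N$ describe exactly the infection paths. The probability of this tends to $1$ as $N\to\infty$. Apply \eqref{E:TP2} to the points $(0,0),(1,0)$ and $(x,N),(x+1,N)$, and let first $N$ and then $R$ tend to infinity. Translation invariance gives the claim.
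\end{proof}

In the symmetric cases these functions are symmetric as well as log-concave, and so they decrease away from the center. This recovers the monotonicity theorems of \cite{AS} and \cite{Gr}.

\section{A distance on the boundary of a face}\label{S:Distance}

One reason given in \cite{Li} for studying the bunkbed conjecture is the wish to treat the connection probability as a notion of closeness. Let $G$ be connected, let all $p_e>0$, and put $d(x,y)=-\log P(x\lra y)$ in model $E^{\bp,q}$ with $q\ge 1$. The FKG inequality says that $d$ satisfies the triangle inequality. On a face we can now say much more: $d$ is a positive combination of cuts by chords.

\begin{theorem}\label{T:metric}
Let $z_1,\dots,z_N$ be in circular order, and put $A_{ij}=\{z_{i+1},\dots,z_j\}$ for $1\le i<j\le N$. There are numbers $w_{ij}\ge0$ such that, for all $k$ and $l$,
\[d(z_k,z_l)=\sum_{i<j}w_{ij}\,\big|1_{A_{ij}}(z_k)-1_{A_{ij}}(z_l)\big|.\]
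In particular, the restriction of $d$ to a face is an $\ell_1$-distance.
\end{theorem}

\begin{proof}
This is the standard decomposition of a Kalmanson metric \cite{BD,CF}. With indices modulo $N$, put
\[2w_{ij}=d(z_i,z_j)+d(z_{i+1},z_{j+1})-d(z_i,z_{j+1})-d(z_{i+1},z_j),\]
which is symmetric in $i$ and $j$. If the four vertices are distinct, then $w_{ij}\ge0$ by Theorem \ref{T:four}. Otherwise it follows from the triangle inequality. For $k<l$, the sum in the statement equals
\[\sum_{i=k}^{l-1}\ \sum_{j=l}^{k-1+N}w_{ij},\]
and this telescopes in both indices to $d(z_k,z_l)$.
\end{proof}

We end with two questions. The first is the original one, whether the conclusion of Theorem \ref{T:half} holds in the full plane. By Theorem \ref{T:both}, a proof must use more than planarity and one reflection. The second concerns the matrix $\big(P(x_i\lra y_j)\big)$ of Section \ref{S:Planar}. We have shown that its minors of order two are non-negative for every $q\ge1$, and for $q=2$ all its minors are non-negative \cite{Lis}. For which $q$ does this hold for the minors of a given order?

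\end{document}
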